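\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Thmx}{Theorem}
\renewcommand{\theThmx}{\Alph{Thmx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\tod}{\overset{(\mathrm{d})}{\longrightarrow}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[2]{\medskip\noindent\emph{\underline{Step #1}: #2}}

\title{\Large\textbf{A short proof of the scaling limit of the volume\\ of loop--$O(n)$ quadrangulations}}
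\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of A\"id\'ekon, Da Silva and Hu on the limit law of the volume of non-generic critical rigid loop--$O(n)$ quadrangulations with a long boundary. It covers all $n\in(0,2]$ and all phases.

After a change of variable, the generating function of the size-biased volume is a sum over the paths of an explicit kernel. This sum converges to a Bessel function. The change of variable is not explicit, but a Tauberian argument recovers its asymptotics from those of the partition function. No truncation, coupling or second moment estimate is needed.

In the boundary case $n=2$, the path sum has a closed form and the limit is inverse-exponential. The computation corrects a factor $2$ in the normalisation of the original statement.
\end{abstract}

\tableofcontents

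\section{Introduction}

A loop--$O(n)$ quadrangulation is a random planar map carrying disjoint loops, each of which has weight $n$. Its \textbf{volume} is its number of vertices. For the rigid model of Borot, Bouttier and Guitter \cite{BBG}, Chen, Curien and Maillard \cite{CCM} predicted the limit law of the volume as the boundary becomes long. A\"id\'ekon, Da Silva and Hu \cite{ADH} proved this prediction and also treated the boundary case $n=2$. We give a new proof of their theorem, by computing the limit of the Laplace transform directly.

\subsection{Rigid loop--$O(n)$ quadrangulations}

\head{Definition of the loop model.}
For $p\ge1$, consider a rooted planar map whose root face has degree $2p$ and whose other faces have degree $4$. A rigid loop configuration is a set of disjoint simple cycles of the dual map, which avoid the root face and cross each quadrangle they visit from one side to the opposite one. Give weight $g\ge0$ to each empty quadrangle, $h>0$ to each crossed quadrangle and $n\in(0,2]$ to each loop. Let $F_p$ be the total weight of these decorated maps. When the $F_p$ are finite, the parameters $(n;g,h)$ are called \emph{admissible}, and dividing the weights by $F_p$ gives a probability measure $\P^{(p)}$. We write $V$ for the volume, and set
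\[
\Vb(p):=\E^{(p)}[V],\qquad f_p:=h^pF_p,\qquad b:=\tfrac1\pi\arccos\tfrac n2\in[0,\tfrac12).
\]

\head{Phase diagram.}
For $n\in(0,2)$, the \textbf{non-generic critical} parameters are given by
\begin{equation}\label{eq:line}
g=\frac{3}{2+b^2}\Big(h-\frac{2-n}{2b^2}h^2\Big),\qquad g\le\frac{3h}{2(b^2-2b+3)}.
\end{equation}
Put $\alpha=\frac32+b$ if equality holds (\textbf{dilute} phase), and $\alpha=\frac32-b$ otherwise (\textbf{dense} phase). By \cite{BBG}, completed by \cite[Theorem 2]{Bud18}, these parameters are admissible and
\begin{equation}\label{eq:Fp}
f_p\sim Cp^{-\alpha-1/2}\qquad\text{as }p\to\infty,\text{ for some }C>0.
\end{equation}
For $n=2$, we put $\alpha=\frac32$ and consider, as in \cite{ADH}, the parameters
\begin{equation}\label{eq:line2}
g=\frac32\Big(h-\frac{\pi^2}{2}h^2\Big),\qquad g\le\frac h2.
\end{equation}
Kammerer \cite[Theorem 1.1]{Kam} proved that if $(2;g,h)$ is admissible and $F_{p+1}/F_p\to1/h$, then $p^2f_p$ is slowly varying. We check these two hypotheses in Appendix~\ref{app}.

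\bigskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\emph{Throughout, $(n;g,h)$ satisfies \eqref{eq:line} or \eqref{eq:line2}, and we write
\[
\nu:=\alpha-\tfrac12,\qquad \theta:=\min(2,2\alpha-1)=\nu+1-b.
\]}
\end{minipage}}

\bigskip\noindent
In all cases, we thus have
\begin{equation}\label{eq:RV}
f_{\lceil cp\rceil}/f_p\longrightarrow c^{-\nu-1}\qquad\text{as }p\to\infty,\text{ for every }c>0.
\end{equation}

\subsection{Previously known results on the volume}

\head{The mean volume.}
For $n\in(0,2)$, Budd \cite[Proposition 9]{Bud18} showed that, for some $\Lambda>0$,
\begin{equation}\label{eq:mean}
\Vb(p)\sim\Lambda p^{\theta}\qquad\text{as }p\to\infty.
\end{equation}
The estimates \eqref{eq:Fp}, \eqref{eq:RV} and \eqref{eq:mean} are the only information on large maps that we use.

\head{The multiplicative cascade.}
The limit laws come from the following construction \cite{CCM}. Run a spectrally positive $\alpha$--stable L\'evy process until the time $\tau$ when it hits $-1$, rank its jumps in decreasing order, and bias the law of this sequence by $1/\tau$. Attach an independent copy $(\xi^w_i)_{i\ge1}$ to each finite word $w$ of positive integers, and set $Z(\varnothing)=1$ and $Z(wi)=Z(w)\xi_i^w$. Let
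\[
W_\ell:=\sum_{|w|=\ell}Z(w)^\theta,\qquad
\psi(\lambda):=\frac1{\Gamma(\nu)}\int_0^\infty\e^{-t-\lambda^{2/\theta}/t}\,t^{\nu-1}\,\dd t.
\]
For $n\in(0,2)$, \cite[Theorem 9]{CCM} states that the martingale $W_\ell$ converges in $L^1$ to a limit $W_\infty$ with Laplace transform
\begin{equation}\label{eq:W}
\E[\e^{-\lambda W_\infty}]=
\begin{cases}
\psi(b\lambda)&\text{in the dilute phase},\\[2pt]
\psi\big(\frac{\Gamma(\nu+1)}{\Gamma(b)}\lambda\big)&\text{in the dense phase}.
\end{cases}
\end{equation}
For $n=2$, the relevant object is the derivative martingale
\begin{equation}\label{eq:D}
D_\ell:=-2\sum_{|w|=\ell}Z(w)^2\ln Z(w).
\end{equation}
It converges to a limit $D_\infty$ whose inverse is exponential with parameter $1$ (see Proposition~\ref{prop:D}).

\head{The proof of A\"id\'ekon, Da Silva and Hu.}
The argument of \cite{ADH}, which is the only earlier proof we know of, compares the volume with these martingales. It splits the map into good and bad regions, controls them by first and second moments, and then takes six successive limits. The moment bounds rest on hitting time and Green function estimates for the chain of loops around a typical vertex, and on a quantitative coupling when $n=2$.

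\subsection{Main result and outline}

\head{Statement of the main result.}

\begin{Thmx}\label{thm:main}
Under $\P^{(p)}$, as $p\to\infty$,
\[
\frac{V}{\Vb(p)}\tod W_\infty\quad\text{if }n\in(0,2),\qquad\qquad
\frac{2\ln p}{\Vb(p)}\,V\tod D_\infty\quad\text{if }n=2.
\]
\end{Thmx}

\begin{rem}[The constant for $n=2$]
This is \cite[Theorem A]{ADH}, except that the statement there has $\ln p$ in place of $2\ln p$, with the same definition \eqref{eq:D}. The difference is a slip in normalisation. The last step of their proof (Section 6, Step 3) arrives at $c_0^{-1}\sum_{|w|=\ell}Z(w)^2\mathcal R(\mathrm{const}-\ln Z(w))$, where $\mathcal R$ is a renewal function with $\mathcal R(x)\sim c_0x$. This sum is asymptotic to $D_\ell/2$, so their argument also gives the constant stated here.
\end{rem}

The proof has three parts.
\begin{itemize}
\item[(a)] Give weight $u$ to each vertex and mark one of them. Cutting along the loops around the marked vertex shows that $f_p\,\E^{(p)}[Vu^{V-1}]=A_p(r(u))$. Here $A_p$ is an explicit path sum, and $r$ is an increasing bijection of $[0,1]$ which does not depend on $p$.
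\item[(b)] Suitably normalised, $A_p(\e^{-x/p})$ converges to a Bessel function of $x$.
\item[(c)] Integrating (a) gives $\int_0^1A_p(r(u))\,\dd u=f_p$ for every $p$. Since we know the asymptotics of $A_p$ and of $f_p$, this determines those of $r$ near $1$.
\end{itemize}
Part (c) is what allows us to avoid solving the model with a vertex weight. The cascade plays no role, except to give the limit its name.

\head{Relation to earlier work.}
The decomposition in (a), with a weight per vertex, appears in the work of Borot, Bouttier and Duplantier on nesting statistics \cite{BBD}. The kernel $H$ below and the case $u=1$ of (a) come from Budd's ricocheted random walk \cite{Bud18}. The closed form that we use for $n=2$ reflects the connection with simple walks on $\mathbb Z^2$ found in \cite{Bud18,Bud20}. The Markov chain of Section~\ref{sec:sub} is the one introduced in \cite{ADH}, where its finite-dimensional limit is also obtained. Reading the law of the volume off partition functions goes back, for maps without loops, to Budd and Curien \cite{BC}. Finally, (c) is in the spirit of Feller's proof of Karamata's theorem \cite[Section XIII.5]{Fel}.

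\head{Organisation of the paper.}
Section~\ref{sec:prelim} collects standard facts. Parts (a), (b) and (c) are carried out in Sections~\ref{sec:pointed}, \ref{sec:estimates} and~\ref{sec:proof} respectively. Appendix~\ref{app} deals with the criticality of the parameters \eqref{eq:line2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bipartite maps and the gasket decomposition}\label{sec:gasket}

\head{Bipartite maps.}
Let $M_p$ be the generating series of rooted bipartite planar maps with root face of degree $2p$, with weight $u$ per vertex and $t_k$ per inner face of degree $2k$. The Bouttier--Di Francesco--Guitter bijection \cite{BDG} gives
\begin{equation}\label{eq:BDG}
\partial_uM_p=\binom{2p}{p}R^p,\qquad\text{where}\quad R=u+\sum_{k\ge1}\binom{2k-1}{k}t_kR^k.
\end{equation}
The series $R$ has non-negative coefficients and vanishes at $u=0$. Its value at non-negative weights is the smallest solution in $[0,\infty]$ of the second equation. Moreover, if $u=1$ and the $M_p$ are finite, then $R<\infty$ and $M_{p+1}/M_p\to4R$. See \cite[Chapter 3]{Cur} for these facts.

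Differentiating the equation for $R$ gives $\partial_{t_k}R=\frac12\binom{2k}{k}R^k\,\partial_uR$. Hence $\partial_u\partial_{t_k}M_p=\frac p2\binom{2p}{p}\binom{2k}{k}R^{p+k-1}\partial_uR$, and integrating from $u=0$ yields the classical formula
\begin{equation}\label{eq:cyl}
\partial_{t_k}M_p=\frac{p}{2(p+k)}\binom{2p}{p}\binom{2k}{k}R^{p+k}.
\end{equation}
Both \eqref{eq:BDG} and \eqref{eq:cyl} are identities between series with non-negative coefficients, so they may be evaluated at any non-negative weights.

\head{The gasket decomposition.}
For $u\in[0,1]$, let $F_p(u):=F_p\,\E^{(p)}[u^V]$. The \textbf{gasket} of a decorated map is the bipartite map lying outside all its loops. By \cite{BBG}, one recovers the decorated map bijectively by filling each inner face of the gasket, of degree $2k$ say, with a ring of $2k$ crossed quadrangles around a decorated map of perimeter $2k$. If $k=2$, the face may also be an empty quadrangle. Every vertex belongs either to the gasket or to exactly one of the inserted maps. Therefore $F_p(u)$ is the value of $M_p$ at
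\begin{equation}\label{eq:weights}
t_k=g\mathbf 1_{\{k=2\}}+nh^{2k}F_k(u).
\end{equation}
Let $R(u)$ be the value of $R$ at these weights, and put
\[
r(u):=4hR(u).
\]
Since $F_{p+1}/F_p\to4R(1)$, we have $r(1)=1$. This follows from \eqref{eq:Fp} if $n<2$, and is proved in Appendix~\ref{app} if $n=2$. As $r$ is a power series in $u$ with non-negative coefficients and no constant term, it is a continuous increasing bijection of $[0,1]$.

\subsection{Bessel functions}

For $a\in\mathbb R$ and $x>0$, let
\begin{equation}\label{eq:Psi}
\Psi_a(x):=\int_0^\infty\e^{-t-x^2/(4t)}\,t^{a-1}\,\dd t=2(x/2)^aK_a(x),
\end{equation}
where $K_a$ is the modified Bessel function. Note that $\Psi_a(0+)=\Gamma(a)$ for $a>0$, and that $\Psi_\nu(x)/\Gamma(\nu)=\psi((x/2)^\theta)$. The integral shows that $\Psi_a'(x)=-\frac x2\Psi_{a-1}(x)$ and $\Psi_{-a}(x)=(x/2)^{-2a}\Psi_a(x)$. Since $\nu-1=\pm b$, we get in all phases
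\begin{equation}\label{eq:deriv}
-\Psi_\nu'(x)=(x/2)^{\theta-1}\Psi_b(x).
\end{equation}
We also use the representation \cite[Equation 10.32.8]{DLMF}, valid for $b\in[0,\frac12)$:
\begin{equation}\label{eq:Laplace}
\Psi_b(x)=\frac{2\sqrt\pi}{\Gamma(\frac12-b)}\int_1^\infty\e^{-xs}(s^2-1)^{-b-1/2}\,\dd s.
\end{equation}

\subsection{The law of the derivative martingale}

The next result is \cite[Proposition 2.6]{ADH}. We reprove it by the usual multiplicative martingale argument (see for instance \cite{BK}), so that the normalisation can be checked.

\begin{prop}\label{prop:D}
Let $n=2$. Then $D_\ell$ converges almost surely, and its limit satisfies
\[
\E[\e^{-\lambda D_\infty}]=\psi(\lambda)=\int_0^\infty\e^{-t-\lambda/t}\,\dd t,\qquad\lambda>0.
\]
\end{prop}

\begin{proof}
We use two facts on the continuous cascade with $\alpha=\frac32$ \cite[Equation (17) and Lemma 10]{CCM}: for $s\in(\frac32,\frac52)$ and $\lambda>0$,
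\[
\E\Big[\sum_{i\ge1}Z(i)^s\Big]=\frac1{\sin(\pi(s-\frac32))},\qquad
\E\Big[\prod_{i\ge1}\psi(\lambda Z(i)^2)\Big]=\psi(\lambda).
\]
At $s=2$, the first function equals $1$ and has zero derivative. By Biggins' theorem \cite{Lyo}, $W_\ell\to0$ almost surely, and so $\sup_{|w|=\ell}Z(w)\to0$. By the second identity, $\Pi_\ell:=\prod_{|w|=\ell}\psi(\lambda Z(w)^2)$ is a bounded martingale with mean $\psi(\lambda)$. Since $\psi(y)=2\sqrt yK_1(2\sqrt y)=1+y\ln y+O(y)$ as $y\to0$, we have $-\ln\Pi_\ell=\lambda D_\ell+O(W_\ell)$ almost surely. Thus $D_\ell$ converges in $[0,\infty]$ and $\Pi_\ell\to\e^{-\lambda D_\infty}$. Taking expectations proves the claim.
\end{proof}

\section{The pointed partition function}\label{sec:pointed}

\subsection{The kernel $H$ and the path sum $A_p$}

Let $a_k:=4^{-k}\binom{2k}{k}$. This sequence is decreasing, with $a_{k+1}/a_k=(k+\frac12)/(k+1)$ and $a_k\sim(\pi k)^{-1/2}$. For $p\ge1$ and $k\ge0$, set
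\[
H(p,k):=\frac{p}{p+k}\,a_pa_k.
\]

\begin{lem}\label{lem:H}
For all $p\ge1$ and $m\ge0$,
\begin{equation}\label{eq:H}
\sum_{k=0}^mH(p,k)\,a_{m-k}=a_{p+m}.
\end{equation}
In particular, $\sum_{k\ge0}H(p,k)\le1$.
\end{lem}

\begin{proof}
The ratio
\[
\frac{a_{p+m}}{p\,a_p}=\frac{(p+\frac12)(p+\frac32)\cdots(p+m-\frac12)}{p(p+1)\cdots(p+m)}
\]
is a rational function of $p$ which vanishes at infinity. At $p=-k$, where $0\le k\le m$, the numerator equals $(-1)^kk!\,(m-k)!\,a_ka_{m-k}$, so the residue is $a_ka_{m-k}$. The partial fraction expansion is therefore \eqref{eq:H}. The second claim follows because $a_{m-k}\ge a_{p+m}$.
\end{proof}

For $p\ge1$ and $z\in[0,1]$, define
\begin{equation}\label{eq:A}
A_p(z):=\sum_{N\ge0}\Big(\frac n2\Big)^N\sum_{k_1,\dots,k_N\ge1}H(p,k_1)H(k_1,k_2)\cdots H(k_N,0)\,z^{p+2k_1+\dots+2k_N},
\end{equation}
where the term $N=0$ is $H(p,0)z^p=a_pz^p$. Since $H$ is substochastic and $n\le2$, we have $A_p(z)\le1$. The function $A_p$ is continuous and increasing, and splitting off the first step gives
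\begin{equation}\label{eq:rec}
A_p(z)=z^p\Big(H(p,0)+\frac n2\sum_{k\ge1}H(p,k)\,z^kA_k(z)\Big).
\end{equation}
For $p\le q$, the ratio $H(q,k)/H(p,k)=\frac{a_q}{a_p}\cdot\frac{q(p+k)}{p(q+k)}$ lies between $a_q/a_p$ and $q/p$. Hence \eqref{eq:rec} implies
\begin{equation}\label{eq:comp}
\frac{a_q}{a_p}\,z^{q-p}\le\frac{A_q(z)}{A_p(z)}\le\frac qp\,z^{q-p},\qquad 1\le p\le q,\quad z\in(0,1].
\end{equation}

\subsection{An exact formula}

\begin{prop}\label{prop:exact}
For all $p\ge1$ and $u\in(0,1]$,
\[
f_p\,\E^{(p)}[Vu^{V-1}]=A_p(r(u)).
\]
In particular, $f_p\Vb(p)=A_p(1)\le1$.
\end{prop}

\begin{proof}
The left-hand side is $h^p$ times the total weight of decorated maps with a marked vertex, where each unmarked vertex has weight $u$. Let $Q_{p,N}$ be the part of it coming from maps in which exactly $N$ loops surround the marked vertex. Write $z=r(u)=4hR(u)$.

If $N=0$, the marked vertex is in the gasket, so \eqref{eq:BDG} gives $Q_{p,0}=h^p\binom{2p}{p}R(u)^p=a_pz^p$.

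If $N\ge1$, the gasket has a distinguished face, of degree $2k$ say. This face is filled with a ring of weight $nh^{2k}$, around a marked map in which $N-1$ loops surround the marked vertex. The other faces keep the weights \eqref{eq:weights}. By \eqref{eq:cyl},
\[
Q_{p,N}=h^p\sum_{k\ge1}\frac{p}{2(p+k)}\binom{2p}{p}\binom{2k}{k}R(u)^{p+k}\cdot nh^{2k}\cdot h^{-k}Q_{k,N-1}
=\frac n2\sum_{k\ge1}H(p,k)\,z^{p+k}Q_{k,N-1}.
\]
By induction, $Q_{p,N}$ is the term of index $N$ in \eqref{eq:A}. It remains to sum over $N$.
\end{proof}

\section{Scaling limit of the path sum}\label{sec:estimates}

For $p\ge2$, set
\[
\kappa_p:=\frac{A_p(1)}{\Gamma(b)}\quad\text{if }n\in(0,2),\qquad\qquad\kappa_p:=\frac{1}{2\ln p}\quad\text{if }n=2.
\]
When $n<2$, Proposition~\ref{prop:exact}, \eqref{eq:Fp} and \eqref{eq:mean} give
\begin{equation}\label{eq:G}
A_p(1)\sim C\Lambda\,p^{\theta-\nu-1}=C\Lambda\,p^{-b}.
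\end{equation}
In both cases, therefore, $\kappa_{\lceil cp\rceil}/\kappa_p\to c^{-b}$ for every $c>0$.

\begin{prop}\label{prop:limit}
As $p\to\infty$, locally uniformly in $x\in(0,\infty)$,
\[
A_p(\e^{-x/p})/\kappa_p\longrightarrow\Psi_b(x).
\]
Moreover, $A_p(1)=1$ when $n=2$.
\end{prop}

The functions are monotone in $x$ and the limit is continuous, so it is enough to prove pointwise convergence.

\subsection{The case $n\in(0,2)$}\label{sec:sub}

\begin{proof}[Proof of Proposition~\ref{prop:limit} for $n\in(0,2)$]
Write $G_p:=A_p(1)$. By \eqref{eq:rec} with $z=1$, the formulas
\[
P(p,k):=\frac n2H(p,k)\frac{G_k}{G_p}\quad(k\ge1),\qquad P(p,0):=\frac{H(p,0)}{G_p},\qquad P(0,0):=1
\]
define a Markov chain $(S_i)_{i\ge0}$, whose expectation when $S_0=p$ we denote by $\mathtt E_p$. The factors $G_k$ telescope along a path. Hence \eqref{eq:A} with $z=1$ says that $S$ is almost surely absorbed at $0$, and in general it reads
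\begin{equation}\label{eq:chain}
A_p(z)/G_p=\mathtt E_p\big[z^{\,p+2\sum_{i\ge1}S_i}\big].
\end{equation}

\step{1}{Convergence of $\frac1p\sum_{i\ge1}S_i$.}
By \eqref{eq:G}, for all $y,y'>0$,
\[
p\,P(\lfloor py\rfloor,\lfloor py'\rfloor)\longrightarrow\frac1y\,\rho\Big(\frac{y'}{y}\Big),\qquad\text{where}\quad\rho(y):=\frac{n}{2\pi}\,\frac{y^{-1/2-b}}{1+y}.
\]
The function $\rho$ has integral $n/(2\cos\pi b)=1$. Let $Y_i:=\xi_1\cdots\xi_i$, where the $\xi_j$ are independent with density $\rho$. By Scheff\'e's lemma, $\frac1p(S_1,\dots,S_m)\tod(Y_1,\dots,Y_m)$ for each $m$.

To control the later terms, we telescope again and use that $H$ is substochastic:
\[
\mathtt E_p\big[G_{S_i}^{-1};\,S_i>0\big]\le(n/2)^i\,G_p^{-1}.
\]
By \eqref{eq:G}, this gives $\mathtt E_p[(S_i/p)^b]\le C'(n/2)^i$, with $C'$ independent of $p$ and $i$. The same bound holds for $\E[Y_i^b]$ by Fatou's lemma. Since $y\mapsto y^b$ is subadditive, the $b$-th moments of $\frac1p\sum_{i>m}S_i$ and $\sum_{i>m}Y_i$ are $O((n/2)^m)$, uniformly in $p$. Consequently,
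\[
\frac1p\sum_{i\ge1}S_i\tod T:=\sum_{i\ge1}Y_i<\infty.
\]

\step{2}{The law of $T$.}
This is a classical perpetuity (see \cite{CL}), and we recall the computation. Let $T'$ be independent of the $\xi_j$, with density proportional to $(t(1+t))^{-1/2-b}$ on $(0,\infty)$. For $s$ near $0$, Euler's beta integral gives
\[
\frac{\E[(T')^s]}{\E[(1+T')^s]}=\frac{\mathrm B(\frac12-b+s,\,2b-s)}{\mathrm B(\frac12-b,\,2b-s)}
=\frac{\Gamma(\frac12-b+s)\,\Gamma(\frac12+b-s)}{\Gamma(\frac12-b)\,\Gamma(\frac12+b)}=\E[\xi_1^s].
\]
Thus $T'$ has the law of $\xi_1(1+T')$ and, by iteration, that of $Y_1+\dots+Y_m+Y_mT'$. Letting $m\to\infty$ shows that $T$ and $T'$ have the same law. So $1+2T$ has density proportional to $(s^2-1)^{-1/2-b}$ on $(1,\infty)$. By \eqref{eq:chain} and \eqref{eq:Laplace},
\[
\frac{A_p(\e^{-x/p})}{G_p}\longrightarrow\E[\e^{-x(1+2T)}]=\frac{\Psi_b(x)}{\Psi_b(0+)}=\frac{\Psi_b(x)}{\Gamma(b)}.\qedhere
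\]
\end{proof}

\subsection{The case $n=2$}

\begin{proof}[Proof of Proposition~\ref{prop:limit} for $n=2$]
For $z\in[0,1)$ and $p\ge0$, let
\[
B_p(z):=\sum_{m\ge0}a_ma_{p+m}\,z^{p+2m}\le B_0(z).
\]
By \eqref{eq:H}, for $p\ge1$,
\[
\sum_{k\ge0}H(p,k)\,z^{p+k}B_k(z)=\sum_{m\ge0}a_mz^{p+2m}\sum_{k=0}^mH(p,k)\,a_{m-k}=B_p(z).
\]
So $(B_p(z)/B_0(z))_{p\ge1}$ is a bounded solution of \eqref{eq:rec}. The difference $d$ of two bounded solutions satisfies $\sup_p|d_p|\le z\sup_p|d_p|$, and therefore vanishes. Hence
\[
A_p(z)=B_p(z)/B_0(z).
\]
Since $a_{p+m}/a_m\to1$ as $m\to\infty$ and $\sum_m a_m^2=\infty$, letting $z\uparrow1$ gives $A_p(1)=1$.

Now take $z=\e^{-x/p}$. From $a_m^2\sim1/(\pi m)$ we get $B_0(\e^{-x/p})\sim\frac1\pi\ln p$. The series $B_p(\e^{-x/p})$ is a Riemann sum in $y=m/p$, dominated by a multiple of $y^{-1/2}\e^{-2xy}$. By \eqref{eq:Laplace} with $s=1+2y$,
\[
B_p(\e^{-x/p})\longrightarrow\frac1\pi\int_0^\infty\frac{\e^{-x(1+2y)}}{\sqrt{y(1+y)}}\,\dd y=\frac{\Psi_0(x)}{2\pi}.
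\]
Dividing, we obtain $2\ln p\cdot A_p(\e^{-x/p})\to\Psi_0(x)$.
\end{proof}

\section{Proof of the scaling limit (Theorem~\ref{thm:main})}\label{sec:proof}

Let $v_p:=\kappa_p/f_p$. By Propositions~\ref{prop:exact} and~\ref{prop:limit},
\[
v_p=\frac{\Vb(p)}{\Gamma(b)}\quad\text{if }n\in(0,2),\qquad\qquad v_p=\frac{\Vb(p)}{2\ln p}\quad\text{if }n=2.
\]
In both cases $v_p\to\infty$. The following statement covers all phases at once.

\begin{thm}\label{thm:laplace}
For every $\lambda>0$, as $p\to\infty$,
\[
\E^{(p)}\big[\e^{-\lambda V/v_p}\big]\longrightarrow\psi\Big(\frac{\theta\,\Gamma(\nu)}{2}\,\lambda\Big).
\]
\end{thm}

Theorem~\ref{thm:main} follows from it by the continuity theorem for Laplace transforms. Indeed, when $n<2$, the Laplace transform of $V/\Vb(p)$ tends to $\psi\big(\frac{\theta\Gamma(\nu)}{2\Gamma(b)}\lambda\big)$. This is \eqref{eq:W}, because $(\theta,\nu)=(2,1+b)$ in the dilute phase and $\theta=2\nu$ in the dense phase. When $n=2$, we have $(\theta,\nu)=(2,1)$, so the limit is $\psi(\lambda)=\E[\e^{-\lambda D_\infty}]$.

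\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
Let $U_p$ be a random variable in $(0,1)$ with distribution function $u\mapsto\E^{(p)}[u^V]$. One may think of it as the largest of independent uniform labels placed on the vertices. By Proposition~\ref{prop:exact}, it has density $A_p(r(u))/f_p$. Set
\[
X_p:=-p\ln r(U_p).
\]
Since $A_q(r(u))/f_q$ is also a probability density, we have for all $p,q\ge1$,
\begin{equation}\label{eq:key}
\E\bigg[\frac{A_q(\e^{-X_p/p})}{A_p(\e^{-X_p/p})}\bigg]=\frac{1}{f_p}\int_0^1A_q(r(u))\,\dd u=\frac{f_q}{f_p}.
\end{equation}
We first deduce from this identity that $X_p$ converges in distribution. Let $X$ be any subsequential limit in the compact space $[0,\infty]$. In Steps 1 and 2, $p\to\infty$ along the corresponding subsequence, and $q=\lceil cp\rceil$ for a fixed $c>1$.

\step{1}{No mass escapes to $0$ or $\infty$.}
Insert the bounds \eqref{eq:comp} in \eqref{eq:key} and let $p\to\infty$. By \eqref{eq:RV},
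\[
c^{-1/2}\,\E[\e^{-(c-1)X}]\le c^{-\nu-1}\le c\,\E[\e^{-(c-1)X}].
\]
Letting $c\to\infty$ in the first inequality gives $\P(X=0)=0$. Letting $c\downarrow1$ in the second gives $\P(X=\infty)=0$.

\step{2}{The law of $X$.}
The ratio $A_q(\e^{-x/p})/A_p(\e^{-x/p})$ is at most $q/p$ by \eqref{eq:comp}. By Proposition~\ref{prop:limit}, it tends to $c^{-b}\Psi_b(cx)/\Psi_b(x)$, locally uniformly on $(0,\infty)$. By Step 1 we may pass to the limit in \eqref{eq:key}. As $\theta=\nu+1-b$, the measure $\mu(\dd x):=\P(X\in\dd x)/\Psi_b(x)$ on $(0,\infty)$ satisfies
\begin{equation}\label{eq:mu}
\int_0^\infty\Psi_b(cx)\,\mu(\dd x)=c^{-\theta}\qquad\text{for all }c>1.
\end{equation}
At most one measure has this property. Indeed, by \eqref{eq:Psi}, the left-hand side equals
\[
c^{2b}\int_0^\infty\e^{-c^2t}\,t^{b-1}\widehat\mu(t)\,\dd t,\qquad\text{where}\quad\widehat\mu(t):=\int_0^\infty\e^{-x^2/(4t)}\mu(\dd x).
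\]
By uniqueness for Laplace transforms, \eqref{eq:mu} determines the monotone function $\widehat\mu$, which is finite. For the same reason, $\widehat\mu$ determines $\mu$.

On the other hand, \eqref{eq:deriv} gives $\int_0^\infty(x/2)^{\theta-1}\Psi_b(x)\,\dd x=\Gamma(\nu)$. By scaling, the measure $(x/2)^{\theta-1}\dd x/\Gamma(\nu)$ satisfies \eqref{eq:mu}, so it is equal to $\mu$. Therefore $X_p\tod X$ along the full sequence, where
\begin{equation}\label{eq:X}
\P(X\in\dd x)=\frac{(x/2)^{\theta-1}\Psi_b(x)}{\Gamma(\nu)}\,\dd x,\qquad
\P(X\ge x)=\frac{\Psi_\nu(x)}{\Gamma(\nu)}=\psi\big((x/2)^\theta\big).
\end{equation}

\step{3}{Back to the volume.}
Fix $\lambda>0$, and define $x>0$ by $(x/2)^\theta=\theta\,\Gamma(\nu)\lambda/2$. Let $u_p\in(0,1)$ be such that $r(u_p)=\e^{-x/p}$. Then
\begin{equation}\label{eq:up}
\E^{(p)}[u_p^V]=\P(U_p\le u_p)=\P(X_p\ge x)\longrightarrow\psi\big((x/2)^\theta\big).
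\end{equation}
It remains to locate $u_p$. Using the density of $U_p$ once more,
\[
v_p(1-u_p)=\int_{u_p}^1\frac{\kappa_p}{A_p(r(u))}\cdot\frac{A_p(r(u))}{f_p}\,\dd u
=\E\bigg[\frac{\kappa_p}{A_p(\e^{-X_p/p})};\,X_p\le x\bigg].
\]
On $(0,x]$, the function $y\mapsto\kappa_p/A_p(\e^{-y/p})$ tends to $1/\Psi_b$ locally uniformly. It is also bounded uniformly in $p$, since its maximum is at $y=x$. By \eqref{eq:X},
\[
v_p(1-u_p)\longrightarrow\E\bigg[\frac{1}{\Psi_b(X)};\,X\le x\bigg]=\int_0^x\frac{(y/2)^{\theta-1}}{\Gamma(\nu)}\,\dd y=\frac{2(x/2)^\theta}{\theta\,\Gamma(\nu)}=\lambda.
\]
Since $v_p\to\infty$, we can write $u_p=\e^{-\lambda_p/v_p}$ with $\lambda_p\to\lambda$. Finally $\sup_{y\ge0}|\e^{-\lambda_py}-\e^{-\lambda y}|\to0$, so \eqref{eq:up} is the desired convergence.
\end{proof}

\begin{rem}
The empty faces enter the proof only through the function $r$ and the estimates on $f_p$ and $\Vb(p)$. For $n=2$, Kammerer's theorem provides \eqref{eq:RV} for arbitrary weights on the empty faces of a bipartite map, as soon as the model is admissible and $F_{p+1}/F_p\to1/h$. The case $n=2$ of Theorem~\ref{thm:main} therefore holds for all these models, with the same proof.
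\end{rem}

\appendix

\section{Criticality of the $O(2)$ loop model}\label{app}

As in \cite{ADH}, we let $n\uparrow2$. The bound $f_p\Vb(p)\le1$ makes it unnecessary to use the explicit solution of the model. We apply Proposition~\ref{prop:exact} only for $n<2$, so the argument is not circular.

\begin{lem}
If $(g,h)$ satisfies \eqref{eq:line2}, then $(2;g,h)$ is admissible and $r(1)=1$. In particular, $F_{p+1}/F_p\to1/h$.
\end{lem}

\begin{proof}
Keep $h$ fixed. For $n<2$, let $g_n$ be given by the equality in \eqref{eq:line}, and put $g_2=g$. The coefficient $\frac{2-n}{2b^2}=\frac{1-\cos\pi b}{b^2}$ is at most $\frac{\pi^2}{2}$, and equals $\frac{\pi^2}{2}+O(b^2)$. Hence $g_n\ge0$ and $g_n=g+O(b^2)$. The upper bound in \eqref{eq:line} is $\frac h2+\frac{hb}{3}+O(b^2)$. So $(n;g_n,h)$ satisfies \eqref{eq:line} for $n$ close to $2$. Write $f_p^{(n)}$ for the corresponding value of $f_p$.

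By Euler's formula, $V$ equals $p+1$ plus the number of inner faces. Thus $V\ge p+1$, and only finitely many decorated maps of perimeter $2p$ have $V\le N$. For $n<2$, Proposition~\ref{prop:exact} shows that $f_p^{(n)}\le1/(p+1)$, and that the maps with $V>N$ contribute at most $1/N$ to $f_p^{(n)}$. The weight of each map is continuous in $(n,g)$. Therefore $f_p^{(n)}\to f_p^{(2)}\le1/(p+1)$ as $n\uparrow2$, which proves admissibility.

By \eqref{eq:BDG} and \eqref{eq:weights}, for the parameters $(n;g_n,h)$ the number $r(1)$ is the smallest positive solution of $\Phi_n(y)=1$, where
\[
\Phi_n(y):=\frac{y}{4h}-\frac{3g_ny^2}{16h^2}-\frac n2\sum_{k\ge1}a_kf_k^{(n)}y^k.
\]
For $n<2$ we know that $r(1)=1$, so $\Phi_n\le1$ on $[0,1]$ and $\Phi_n(1)=1$. Since $\sum_k a_k/(k+1)<\infty$, dominated convergence gives the same two properties for $\Phi_2$. As $\Phi_2$ is strictly concave, it follows that $\Phi_2<1$ on $[0,1)$. Hence $r(1)=1$ for $n=2$, and $F_{p+1}/F_p\to4R(1)=1/h$.
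\end{proof}

\end{document}
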